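\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sub}{Sub}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
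\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ups}{\Upsilon}
\newcommand{\du}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\sub}{\subseteq}
\newcommand{\qo}{\preccurlyeq}
\newcommand{\dn}{{\downarrow}}
\newcommand{\join}{\bigvee}
\newcommand{\meet}{\bigwedge}

\begin{document}

\title{Definability for Arbitrary Classes of Polarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known Goldblatt-Thomason theorems for polarity-based structures apply to classes that are closed under canonical extensions or under ultrapowers. This article characterises the equationally definable classes with no such hypothesis, for any signature of operators and dual operators. The canonical extension is replaced by an extension that preserves all equations. We also measure the cost of the old hypotheses for polarities without additional relations. Closure under canonical extensions excludes continuum many definable classes, and closure under ultrapowers excludes all but two.
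\end{abstract}

\section{Introduction and overview}

We give a structural description of all the classes of polarity-based structures that can be defined by equations between terms for lattices with operators and dual operators. The problem comes from modal logic, where we begin.

A class of Kripke frames defined by modal formulas is closed under disjoint unions, inner subframes and bounded morphic images, and it reflects canonical extensions. Goldblatt and Thomason \cite{GT75} proved the converse for elementary classes, by an argument that works for any class closed under canonical extensions. That closure is a hypothesis of the theorem and cannot be made part of the characterisation, since canonical extensions do not preserve the validity of all formulas. For arbitrary classes of frames, \cite{GT75} has a criterion of a different kind, using a construction that depends on a choice of an algebra of subsets of a frame.

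In the absence of the distributive law, frames are replaced by \emph{polarities} $P=(X,Y,R)$, with $R\sub X\times Y$. A polarity has a complete lattice $P^+$ of stable sets, on which further relations induce operators and dual operators \cite{Geh06}. When these are indexed by a signature $\Om$, the structure is an \emph{$\Om$-polarity}. A class of $\Om$-polarities is \emph{definable} if it has the form
\[
\cS_\V=\{P:P^+\in\V\}
\]
for some variety $\V$. Goldblatt \cite{Gol19} introduced a first-order notion of bounded morphism for these structures, and proved two definability theorems. By \cite[Theorem 37]{Gol19}, a class \emph{closed under canonical extensions} is definable iff it reflects canonical extensions and is closed under direct sums, inner substructures and images of surjective morphisms. By \cite[Theorem 38]{Gol19}, the same holds for a class \emph{closed under ultrapowers}, with images of surjective morphisms replaced by codomains of `maximal covering' morphisms.

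Other results in this area have similar restrictions. Conradie, Palmigiano and Tzimoulis \cite{CPT18}, following \cite{Gol18}, treat elementary classes of polarity-based frames, in signatures that may also include order-reversing operations. The theorem of Massas \cite{Mas24} for fundamental logic is based on a filter extension that is again dual to a canonical extension. The recent theorem of de Groot, Shillito and Clouston \cite{GSC26} for constructive modal logic assumes closure under their segment extensions.

Our aim is to dispense with the hypotheses of Goldblatt's theorems. We assign to each $P$ an \emph{ideal-filter extension} $P^\sharp$, whose algebra satisfies exactly the same equations as $P^+$. This algebra is the ideal lattice of the filter lattice of $P^+$, a completion studied by Gehrke and Priestley \cite{GP08}. Bezhanishvili, Dmitrieva, de Groot and Moraschini \cite{BDGM24} call it the $\Pi_1$-completion. They show that it preserves all equations of their modal lattices, and derive completeness theorems for a semantics based on semilattices. Their work is the closest precedent for our construction. What we add is a realisation of this completion by polarities in which all homomorphisms dualise to Goldblatt's bounded morphisms, with injections going to surjections and surjections to embeddings.

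The main result, Theorem \ref{main}, states that for any $\Om$, an \emph{arbitrary} class $\cS$ of $\Om$-polarities is definable iff it is closed under direct sums and contains $P$ whenever $P^\sharp$ embeds into a bounded morphic image of $Q^\sharp$ for some $Q\in\cS$. If the dual operators are at most unary, as they are for bare polarities and for the modalities $\Box$ and $\Diamond$, this takes the familiar form: $\cS$ is definable iff it is closed under direct sums, inner substructures, images of surjective morphisms and ideal-filter extensions, and reflects ideal-filter extensions. A dual statement holds if the operators are at most unary. In the remaining signatures $P^\sharp$ is in general only a \emph{weak} $\Om$-polarity, meeting some of the usual stability requirements. Theorem \ref{complete} accounts for this: these are precisely the signatures having a variety of lattices with operators that is incomplete for $\Om$-polarities.

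We then compare the scope of the new theorem with that of the old ones, taking $\Om$ to be empty. The hypotheses of the old theorems cannot simply be deleted (Theorem \ref{nodelete}), and continuum many definable classes are not closed under canonical extensions (Corollary \ref{continuum}). Exactly two definable classes are closed under ultrapowers: the class of all polarities, and the class of those with $R=X\times Y$ (Theorem \ref{ultra}). In particular, no non-trivial lattice equation corresponds to a first-order condition on polarities. Ern\'e \cite{Ern93} had found such conditions for the frame law and for complete distributivity. There is none for ordinary distributivity.

Order-reversing operations are not covered by our results. We comment on this in the last section.

\section{Polarities and their algebras}

All lattices are bounded, and homomorphisms preserve $0$ and $1$. Ideals and filters are non-empty but may be improper. The two-element lattice is $\two$. For a tuple $\vec A$ of sets, $\pi\vec A$ is their cartesian product. Functions and orderings are applied to tuples coordinate-wise.

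Fix a set $\Om$ of finitary function symbols, partitioned into a set $\Lam$ of \emph{lower} symbols and a set $\Ups$ of \emph{upper} symbols. An \emph{isotone $\Om$-lattice} is a lattice with an order preserving operation of the appropriate arity for each symbol. It is a \emph{normal lattice with operators}, or NLO, if in each coordinate the lower operations preserve finite joins and the upper ones preserve finite meets, including the empty ones. Both kinds of algebra form varieties. We write $\Var\mathcal C$ for the variety generated by a class $\mathcal C$. By Birkhoff's theorem it consists of the homomorphic images of subalgebras of direct products of members of $\mathcal C$.

Given a polarity $(X,Y,R)$ and sets $A\sub X$ and $B\sub Y$, put
\[
\rho A=\{y\in Y: xRy\text{ for all }x\in A\},\qquad
\lam B=\{x\in X: xRy\text{ for all }y\in B\}.
\]
The sets of these two forms are called \emph{stable}. Equivalently, $A$ is stable iff $A=\lam\rho A$, and $B$ is stable iff $B=\rho\lam B$. Intersections of stable sets are stable. The stable subsets of $X$ form a complete lattice under inclusion, with joins given by
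\[
\textstyle\join_j A_j=\lam\rho\bigcup_jA_j=\lam\bigcap_j\rho A_j.
\]
Define $x\qo_1x'$ to mean $\rho\{x\}\sub\rho\{x'\}$, and $y\qo_2y'$ to mean $\lam\{y\}\sub\lam\{y'\}$. Stable sets are upsets for these quasi-orders. Any complete lattice $\LL$ is isomorphic to the stable set lattice of $(\LL,\LL,\leq)$, whose members are the principal ideals of $\LL$.

A \emph{section} of a relation is a set obtained by fixing all but one of its arguments.

\begin{definition}
Let $P=(X,Y,R,(S_f)_{f\in\Lam},(T_g)_{g\in\Ups})$ be a polarity expanded by relations $S_f\sub X^n\times Y$ for $n$-ary $f$, and $T_g\sub X\times Y^m$ for $m$-ary $g$. As in \cite{Gol19}, $P$ is an \emph{$\Om$-polarity} if all sections of these relations are stable. We call $P$ a \emph{weak $\Om$-polarity} if the sections of the forms $\{y:\vec xS_fy\}$ and $\{x:xT_g\vec y\}$ are stable.
\end{definition}

In a weak $\Om$-polarity, for tuples $\vec A$ of subsets of $X$ and $\vec B$ of subsets of $Y$, the sets
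\[
f^\bullet\vec A=\{y:\vec xS_fy\text{ for all }\vec x\in\pi\vec A\},\qquad
g^\bullet\vec B=\{x:xT_g\vec y\text{ for all }\vec y\in\pi\vec B\}
\]
are intersections of stable sections, so are stable. Hence the stable subsets of $X$ form an isotone $\Om$-lattice $P^+$ under the operations
\begin{equation}\label{ops}
f(\vec A)=\lam f^\bullet\vec A,\qquad g(\vec A)=g^\bullet\rho\vec A.
\end{equation}
If $P$ is an $\Om$-polarity, then in each coordinate $f$ preserves all joins and $g$ preserves all meets \cite[Theorems 5 and 7]{Gol19}. In particular $P^+$ is then an NLO.

These notions are symmetric. Let $\Om^\du$ be $\Om$ with $\Lam$ and $\Ups$ interchanged. Reversing the order of an isotone $\Om$-lattice $\LL$ gives an isotone $\Om^\du$-lattice $\LL^\du$. Interchanging $X$ and $Y$, and taking converses of all relations, turns a (weak) $\Om$-polarity $P$ into a (weak) $\Om^\du$-polarity $P^\du$. By \eqref{ops} and the stability of $f^\bullet\vec A$, the map $\rho$ is an isomorphism from $(P^+)^\du$ onto $(P^\du)^+$.

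\section{Bounded morphisms and direct sums}

The material of this section is from \cite{Gol19}. We give proofs in order to confirm that it holds for weak $\Om$-polarities.

\begin{definition}\label{defmorph}
A \emph{bounded morphism} $\al,\be\colon P\to P'$ between weak $\Om$-polarities consists of maps $\al\colon X\to X'$ and $\be\colon Y\to Y'$, preserving $\qo_1$ and $\qo_2$ respectively, such that the following hold whenever $S$ is $R$ or some $S_f$, and $T$ is $R$ or some $T_g$.
\begin{enumerate}
\item[(1$_S$)] If $\al(\vec x)S'\be(y)$, then $\vec xSy$.
\item[(2$_S$)] If $\vec xSy$ for all $\vec x$ with $\vec x\,'\qo_1\al(\vec x)$, then $\vec x\,'S'\be(y)$.
\item[(1$_T$)] If $\al(x)T'\be(\vec y)$, then $xT\vec y$.
\item[(2$_T$)] If $xT\vec y$ for all $\vec y$ with $\vec y\,'\qo_2\be(\vec y)$, then $\al(x)T'\vec y\,'$.
\end{enumerate}
It is a \emph{surjective morphism} if $\al$ is surjective, and then $P'$ is called its \emph{image}. It is an \emph{embedding} if $\al$ and $\be$ are injective and the converses of (1$_S$) and (1$_T$) also hold.
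\end{definition}

$P$ is an \emph{inner substructure} of $P'$ if it is a substructure for which the inclusions form a bounded morphism. Thus there is an embedding $P\to P'$ iff $P$ is isomorphic to an inner substructure of $P'$. Note that $\al,\be\colon P\to P'$ is a bounded morphism iff $\be,\al\colon P^\du\to(P')^\du$ is one.

\begin{lemma}\label{dualhom}
If $\al,\be\colon P\to P'$ is a bounded morphism, then $A\mapsto\al\inv A$ is a homomorphism $(P')^+\to P^+$ that preserves all joins and meets. It is injective if $\al$ is surjective, and is surjective if $\al,\be$ is an embedding.
\end{lemma}

\begin{proof}
Let $\vec A$ be a tuple of upsets of $X'$. If $\be(y)\in f^\bullet\vec A$, then $y\in f^\bullet\al\inv\vec A$ by (1$_S$). Conversely, let $y\in f^\bullet\al\inv\vec A$ and $\vec x\,'\in\pi\vec A$. Any $\vec x$ with $\vec x\,'\qo_1\al(\vec x)$ lies in $\pi\al\inv\vec A$, so has $\vec xS_fy$. Hence $\vec x\,'S'_f\be(y)$ by (2$_S$). This proves the first of the equations
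\[
\be\inv f^\bullet\vec A=f^\bullet\al\inv\vec A,\quad
\be\inv\rho A=\rho\al\inv A,\quad
\al\inv g^\bullet\vec B=g^\bullet\be\inv\vec B,\quad
\al\inv\lam B=\lam\be\inv B,
\]
in which all arguments are upsets. The second is the case $S=R$ of the same argument, and the other two are symmetric to these. Stable sets and their unions are upsets, and preimages commute with unions and intersections. So $\al\inv$ preserves stability, all joins and meets, and the operations \eqref{ops}.

If $\al$ is surjective then $\al\inv$ is injective on all subsets of $X'$. If $\al,\be$ is an embedding, then $\al(x)R'\be(y)$ iff $xRy$. So for $A\in P^+$, the stable set $\lam(\be[\rho A])$ has preimage $\lam\rho A=A$.
\end{proof}

The \emph{direct sum} $\sum_JP_j$ of a possibly empty family of weak $\Om$-polarities is based on the disjoint unions of the $X_j$ and of the $Y_j$. For each of its relations, a tuple of the right sort that lies within one summand is related iff it is related in that summand, and every other tuple of that sort is related. For bare polarities the construction is due to Wille \cite{Wil82}.

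\begin{lemma}\label{sums}
A direct sum of (weak) $\Om$-polarities is a (weak) $\Om$-polarity, and $(\sum_JP_j)^+\cong\prod_JP_j^+$.
\end{lemma}

\begin{proof}
Tuples meeting two summands impose no constraint in the definitions of $\rho,\lam,f^\bullet,g^\bullet$. Hence these are computed separately in each summand: for instance $(f^\bullet\vec A)\cap Y_j$ is the result of applying $f^\bullet$ in $P_j$ to the sets $A_i\cap X_j$. Therefore a set is stable iff its trace on each summand is stable, and $A\mapsto(A\cap X_j)_{j\in J}$ is the required isomorphism. The trace on $P_j$ of a section is either a section of the same kind in $P_j$, or the whole of $X_j$ or $Y_j$. This gives the stability conditions.
\end{proof}

\section{Ideals and filters}

Let $\K$ be an isotone $\Om$-lattice, and write $\dn Z$ for the downward closure of $Z\sub\K$. Each basic operation $h$ of $\K$, including $\land,\lor,0,1$, lifts to ideals by
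\[
h(\vec I)=\dn\{h(\vec a):\vec a\in\pi\vec I\}.
\]
This is an ideal because $\pi\vec I$ is directed and $h$ is isotone. The lifted lattice operations are those of the lattice of ideals under inclusion. We obtain an isotone $\Om$-lattice $\Id\K$, in which $\K$ is embedded by $a\mapsto\dn\{a\}$. Dually, $\Fil\K=(\Id(\K^\du))^\du$ consists of the filters of $\K$ ordered by \emph{reverse} inclusion, with $h(\vec F)$ the upward closure of $h[\pi\vec F]$.

The next result is classical for lattices \cite{Sac61,BH74}, and is used for modal lattices in \cite{BDGM24}. The usual proof works in general.

\begin{lemma}\label{equations}
$\Id\K$ and $\Fil\K$ satisfy the same equations as $\K$.
\end{lemma}

\begin{proof}
By symmetry we need only consider $\Id\K$. As $\K$ embeds in it, it suffices to show that $t(\vec I)=\dn\{t(\vec a):\vec a\in\pi\vec I\}$ for each term $t$. This is clear for variables. Suppose it holds for $t_0,\dots,t_{n-1}$, and $t=h(t_0,\dots,t_{n-1})$. Then $b\in t(\vec I)$ iff
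\[
b\leq h(t_0(\vec a_0),\dots,t_{n-1}(\vec a_{n-1}))
\]
for some $\vec a_0,\dots,\vec a_{n-1}\in\pi\vec I$. All term operations are isotone, so each $\vec a_i$ here can be replaced by the join of all of them, which is in $\pi\vec I$.
\end{proof}

A \emph{lower adjoint} of an isotone map $\theta\colon\K\to\M$ is a map $\al\colon\M\to\K$ such that $\al(x)\leq a$ iff $x\leq\theta(a)$. Such an $\al$ is isotone, with $x\leq\theta\al(x)$ and $\theta\al\theta=\theta$.

\begin{lemma}\label{lift}
Let $\theta\colon\K\to\M$ be a homomorphism of isotone $\Om$-lattices.
\begin{enumerate}[\rm(1)]
\item $J\mapsto\dn\theta[J]$ is a homomorphism $\Id\K\to\Id\M$. If $\theta$ is injective then $\theta\inv(\dn\theta[J])=J$ for all $J\in\Id\K$. If $\theta$ is surjective then $\dn\theta[\theta\inv I]=I$ for all $I\in\Id\M$.
\item The map $\Fil\theta\colon\Fil\K\to\Fil\M$ taking $F$ to the upward closure of $\theta[F]$ is a homomorphism with lower adjoint $G\mapsto\theta\inv G$. It is injective if $\theta$ is, and surjective if $\theta$ is.
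\end{enumerate}
\end{lemma}

\begin{proof}
(1): For each basic operation $h$, both $\dn\theta[h(\vec J)]$ and $h(\dn\theta[\vec J])$ are equal to $\dn\{\theta h(\vec a):\vec a\in\pi\vec J\}$. The second claim holds because an injective lattice homomorphism reflects order, and the third is immediate.

(2): The adjunction says that $F\sub\theta\inv G$ iff $\theta[F]\sub G$. The rest follows from the order dual of (1).
\end{proof}

\section{Ideal-filter extensions}

The construction has two stages. Passing to filters supplies every homomorphism with a lower adjoint, as we have just seen. Passing to ideals then converts adjoint pairs into bounded morphisms.

For an isotone $\Om$-lattice $\K$, let $\K_\in$ be the structure with $X=\K$, $Y=\Id\K$, and
\[
xRI\iff x\in I,\qquad
\vec xS_fI\iff f(\vec x)\in I,\qquad
xT_g\vec I\iff x\in g(\vec I).
\]

\begin{lemma}\label{idealstr}
$\K_\in$ is a weak $\Om$-polarity with $(\K_\in)^+=\Id\K$. It has $x\qo_1x'$ iff $x'\leq x$, and $I\qo_2J$ iff $I\sub J$.
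\end{lemma}

\begin{proof}
Each $\lam B$ is an intersection of ideals, and $\lam\{I\}=I$. So the stable subsets of $X$ are the ideals, and $\qo_2$ is inclusion. Also $x\qo_1x'$ iff every ideal containing $x$ contains $x'$, iff $x'\leq x$. The sections $\{I:\vec xS_fI\}=\rho\{f(\vec x)\}$ and $\{x:xT_g\vec I\}=g(\vec I)$ are stable.

For ideals $\vec I$, the set $\lam f^\bullet\vec I$ is the intersection of all ideals including $f[\pi\vec I]$, which is $f(\vec I)$ as computed in $\Id\K$. The set $g^\bullet\rho\vec I$ is the intersection of the ideals $g(\vec J)$ having $I_i\sub J_i$ for all $i$. The least of these is $g(\vec I)$.
\end{proof}

\begin{theorem}\label{adjoint}
Let $\theta\colon\K\to\M$ be a homomorphism of isotone $\Om$-lattices with a lower adjoint $\al$, and put $\be(I)=\theta\inv I$. Then $\al,\be\colon\M_\in\to\K_\in$ is a bounded morphism. If $\theta$ is injective, then $\al$ and $\be$ are surjective. If $\theta$ is surjective, then $\al,\be$ is an embedding.
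\end{theorem}

\begin{proof}
By Lemma \ref{idealstr}, $\al$ and $\be$ preserve the quasi-orders. We check Definition \ref{defmorph} for $S_f$ and $T_g$. The arguments for $R$, here and below, are obtained by reading $f$ and $g$ as the identity operation. Let $x,z$ range over $\M$, $a$ over $\K$, $I$ over $\Id\M$, and $J$ over $\Id\K$.

(1$_S$): If $f(\al\vec x)\in\theta\inv I$, then $f(\vec x)\leq f(\theta\al\vec x)=\theta f(\al\vec x)\in I$, so $\vec xS_fI$.

(2$_S$): Suppose $f(\vec x)\in I$ whenever $\al\vec x\leq\vec a$. Taking $\vec x=\theta\vec a$ gives $\theta f(\vec a)\in I$, so $\vec aS_f\be(I)$.

(1$_T$): Suppose $\al(x)\leq g(\vec a)$, where $\theta\vec a\in\pi\vec I$. Then $x\leq\theta g(\vec a)=g(\theta\vec a)$, so $xT_g\vec I$.

(2$_T$): Suppose $x\in g(\vec I)$ whenever $J_i\sub\theta\inv I_i$ for all $i$. Taking $I_i=\dn\theta[J_i]$ gives some $\vec a\in\pi\vec J$ with $x\leq g(\theta\vec a)=\theta g(\vec a)$. Then $\al(x)\leq g(\vec a)$, so $\al(x)T_g\vec J$.

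If $\theta$ is injective, then $\theta\al\theta=\theta$ makes $\al\theta$ the identity, so $\al$ is surjective. So is $\be$, by Lemma \ref{lift}(1).

If $\theta$ is surjective, then $\theta\al$ is the identity, so $\al$ is injective. So is $\be$, by Lemma \ref{lift}(1). The converse of (1$_S$) holds because now $\theta f(\al\vec x)=f(\vec x)$. For the converse of (1$_T$), let $x\leq g(\vec z)$ with $\vec z\in\pi\vec I$. Then $x\leq\theta g(\al\vec z)$, so $\al(x)\leq g(\al\vec z)$. Since $\al\vec z\in\pi\be(\vec I)$, this gives $\al(x)T_g\be(\vec I)$.
\end{proof}

\begin{definition}
For an isotone $\Om$-lattice $\LL$, put $\LL_\sharp=(\Fil\LL)_\in$ and $\LL_\flat=((\LL^\du)_\sharp)^\du$. The \emph{ideal-filter extension} of a weak $\Om$-polarity $P$ is $P^\sharp=(P^+)_\sharp$. Its \emph{filter-ideal extension} is $P^\flat=(P^+)_\flat$.
\end{definition}

\begin{corollary}\label{sharp}
Let $\LL$ and $\M$ be isotone $\Om$-lattices.
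\begin{enumerate}[\rm(1)]
\item $\LL_\sharp$ is a weak $\Om$-polarity, $\LL$ embeds in $(\LL_\sharp)^+$, and these two algebras satisfy the same equations.
\item An injective homomorphism $\LL\to\M$ induces a surjective morphism $\M_\sharp\to\LL_\sharp$.
\item A surjective homomorphism $\LL\to\M$ induces an embedding $\M_\sharp\to\LL_\sharp$.
\end{enumerate}
The same holds with $\flat$ in place of $\sharp$.
\end{corollary}

\begin{proof}
Since $(\LL_\sharp)^+=\Id\Fil\LL$, (1) follows from Lemmas \ref{equations} and \ref{idealstr}. For (2) and (3), apply Theorem \ref{adjoint} to the homomorphism of Lemma \ref{lift}(2). The statements for $\flat$ follow by symmetry, using that both components of the morphism in (2) are surjective.
\end{proof}

\begin{lemma}\label{unary}
Let $\LL$ be an NLO. If all upper symbols have arity at most $1$, then $\LL_\sharp$ is an $\Om$-polarity. If all lower symbols have arity at most $1$, then $\LL_\flat$ is an $\Om$-polarity.
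\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first claim. By Lemma \ref{equations}, $\Fil\LL$ is an NLO. So a section of $S_f$ in one of its $X$-coordinates is the preimage of an ideal under a map that preserves finite joins. It is therefore an ideal of $\Fil\LL$, hence is stable.

It remains to consider $\{I:FT_gI\}$, where $g$ is unary and $F\in\Fil\LL$. As $g$ preserves finite meets in $\LL$, the set $g\inv F$ is a filter. For any filter $G$ we have, in $\Fil\LL$,
\[
F\leq g(G)\iff g[G]\sub F\iff g\inv F\leq G.
\]
Thus $FT_gI$ iff $g\inv F\in I$, and the section is the stable set $\rho\{g\inv F\}$.
\end{proof}

\begin{remark}[\bf Comparison with canonical structures]\label{canstr}
The canonical structure $\LL_+$ of an NLO has the filters of $\LL$ as its $X$-part and the ideals of $\LL$ as its $Y$-part, with $FRD$ iff $F\cap D\ne\emptyset$. The canonical extension of $P$ is $(P^+)_+$ \cite[Section 7]{Gol19}. If each ideal $D$ is identified with the ideal $\{F:F\cap D\neq\emptyset\}$ of $\Fil\LL$, then $\LL_+$ becomes a substructure of $\LL_\sharp$ with the same $X$-part. So it is by enlarging $Y$ that we recover the equations that the canonical extension loses.
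\qed
\end{remark}

\section{Goldblatt-Thomason theorem for arbitrary classes}

For weak $\Om$-polarities, write $P\sqsubseteq Q$ if there exist a weak $\Om$-polarity $W$, a surjective morphism $Q\to W$ and an embedding $P\to W$. For a class $\cS$, put $\cS^+=\{P^+:P\in\cS\}$. We first describe the structures that validate all equations valid in $\cS$.

\begin{theorem}\label{closure}
Let $\cS\cup\{P\}$ be a class of weak $\Om$-polarities. Then $P^+\in\Var\cS^+$ iff $P^\sharp\sqsubseteq Q^\sharp$ for some direct sum $Q$ of members of $\cS$.
\end{theorem}

\begin{proof}
Let $P^+\in\Var\cS^+$. By Birkhoff's theorem and Lemma \ref{sums}, there is a direct sum $Q$ of members of $\cS$ and a subalgebra $\LL$ of $Q^+$ that has $P^+$ as a homomorphic image. Corollary \ref{sharp} provides an embedding and a surjective morphism
\begin{equation}\label{diagram}
P^\sharp\ \rightarrowtail\ \LL_\sharp\ \twoheadleftarrow\ Q^\sharp .
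\end{equation}
Hence $P^\sharp\sqsubseteq Q^\sharp$.

Conversely, let $P^\sharp\sqsubseteq Q^\sharp$ for such a sum $Q$. By Lemma \ref{sums}, $\Var\cS^+$ contains $Q^+$. By Corollary \ref{sharp}(1) it then contains $(Q^\sharp)^+$. By Lemma \ref{dualhom}, $(P^\sharp)^+$ is a homomorphic image of a subalgebra of $(Q^\sharp)^+$. Since $P^+$ embeds in $(P^\sharp)^+$, we get $P^+\in\Var\cS^+$.
\end{proof}

The first half of this proof dualises Birkhoff's theorem in the manner of \cite{GT75,Gol19}. The second half is the step that is unavailable for canonical extensions.

\begin{theorem}\label{main}
For any signature $\Om$ and any class $\cS$ of\/ $\Om$-polarities, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\cS=\cS_\V$ for some variety $\V$.
\item $\cS$ is closed under direct sums, and contains each $\Om$-polarity $P$ that has $P^\sharp\sqsubseteq Q^\sharp$ for some $Q\in\cS$.
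\end{enumerate}
If all upper symbols have arity at most $1$, these are also equivalent to
\begin{enumerate}
\item[\rm(3)] $\cS$ is closed under direct sums, inner substructures and images of surjective morphisms, within the class of\/ $\Om$-polarities, and each $\Om$-polarity $P$ has $P\in\cS$ iff $P^\sharp\in\cS$.
\end{enumerate}
If all lower symbols have arity at most $1$, they are equivalent to {\rm(3)} with $P^\flat$ in place of $P^\sharp$. If `$\Om$-polarity' is replaced by `weak $\Om$-polarity' throughout, including in the definition of $\cS_\V$, then {\rm(1)--(3)} are equivalent for every $\Om$.
\end{theorem}

\begin{proof}
(1) implies (2): $\cS_\V$ is closed under direct sums by Lemma \ref{sums}. If $Q\in\cS_\V$ and $P^\sharp\sqsubseteq Q^\sharp$, then $P^+\in\Var\{Q^+\}\sub\V$ by Theorem \ref{closure}.

(2) implies (1): Put $\V=\Var\cS^+$, so that $\cS\sub\cS_\V$. If $P\in\cS_\V$, then Theorem \ref{closure} gives $P^\sharp\sqsubseteq Q^\sharp$ for a direct sum $Q$ of members of $\cS$. By (2), $Q\in\cS$ and then $P\in\cS$.

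Now let the upper symbols have arity at most $1$, so that $\LL_\sharp$ is an $\Om$-polarity for every NLO $\LL$ (Lemma \ref{unary}).

(1) implies (3): The three closure properties follow from Lemmas \ref{dualhom} and \ref{sums}. By Corollary \ref{sharp}(1), $P^+\in\V$ iff $(P^\sharp)^+\in\V$.

(3) implies (1): Again put $\V=\Var\cS^+$, take $P\in\cS_\V$, and form \eqref{diagram}. Here $\LL$ is an NLO, being a subalgebra of $Q^+$, so all three structures in \eqref{diagram} are $\Om$-polarities. By (3), $\cS$ contains in turn $Q$, $Q^\sharp$, $\LL_\sharp$, and an inner substructure of $\LL_\sharp$ isomorphic to $P^\sharp$. Isomorphisms are surjective morphisms, so $P^\sharp\in\cS$, and hence $P\in\cS$.

These two arguments use only Corollary \ref{sharp} and Lemma \ref{unary} concerning $\sharp$, so they apply to $\flat$ when the lower symbols have arity at most $1$. For classes of weak $\Om$-polarities all four arguments go through without Lemma \ref{unary}, hence without any restriction on arities.
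\end{proof}

\section{Completeness}

Call a variety $\V$ of NLO's \emph{complete} if it is generated by $\{P^+:P\in\cS_\V\}$, where $\cS_\V$ consists of $\Om$-polarities. The next result shows that no other equation preserving representation of NLO's could avoid the arity restrictions of Lemma \ref{unary}. Its positive half is the counterpart for polarities of the completeness theorem of \cite{BDGM24}. The chain in its negative half was suggested by Chang's MV-algebra, which is used in \cite{GP02} to refute canonicity.

\begin{theorem}\label{complete}
Every variety of NLO's of signature $\Om$ is complete if, and only if, all upper symbols have arity at most $1$ or all lower symbols have arity at most $1$.
\end{theorem}

\begin{proof}
The `if' part follows from Corollary \ref{sharp}(1) and Lemma \ref{unary}. For the converse, suppose first that $\Om$ consists of a binary lower symbol $f$ and a binary upper symbol $g$. Let $\A$ be the chain
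\[
0=a_0<a_1<\cdots<a_\om<b_\om<\cdots<b_1<b_0=1,
\]
and write $p=a_\om$ and $q=b_\om$. For $i,j\leq\om$, let $\varphi(i,j)$ be $q$ if $i>j$, and $p$ otherwise. Reading $\om+1$ as $\om$, define
\begin{align*}
f(x,a_j)=f(0,b_j)&=0, & f(a_i,b_j)&=\varphi(i,j)\ \text{ for }i>0, & f(b_i,b_j)&=b_{j+1},\\
g(b_i,y)=g(a_i,1)&=1, & g(a_i,b_j)&=\varphi(i,j)\ \text{ for }j>0, & g(a_i,a_j)&=a_{i+1}.
\end{align*}
Both operations are isotone, $f$ is $0$ when either argument is $0$, and $g$ is $1$ when either argument is $1$. As $\A$ is a chain, this makes it an NLO. Each element is the value of a closed term, since
\[
a_{k+1}=g(a_k,0),\qquad b_{k+1}=f(1,b_k),\qquad p=f(a_1,b_1),\qquad q=g(a_2,b_1).
\]
We use the same letters for these terms. For $1\leq k<\om$, $\A$ satisfies
\[
a_k\leq p,\qquad q\leq b_k,\qquad f(a_k,b_k)=p,\qquad g(a_{k+1},b_k)=q,
\]
and it also satisfies the equation
\begin{equation}\label{agree}
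f\big((x\lor a_1)\land p,\,(y\land b_1)\lor q\big)=g\big((x\lor a_1)\land p,\,(y\land b_1)\lor q\big).
\end{equation}
Let $P$ be an $\Om$-polarity with $P^+\in\Var\{\A\}$. In $P^+$ put $c=\join_ka_k$ and $d=\meet_kb_k$, with $1\leq k<\om$. Then $a_1\leq c\leq p$ and $q\leq d\leq b_1$, so $f(c,d)=g(c,d)$ by \eqref{agree}. But in each coordinate $f$ preserves all joins of $P^+$ and $g$ preserves all meets, so
\[
f(c,d)=\join_kf(a_k,d)\leq\join_kf(a_k,b_k)=p,\qquad
g(c,d)=\meet_kg(c,b_k)\geq\meet_kg(a_{k+1},b_k)=q.
\]
Thus every such $P^+$ satisfies $q\leq p$. Since $\A$ does not, $\Var\{\A\}$ is incomplete.

In general, choose a lower and an upper symbol of arity at least $2$. Interpret the first on $\A$ as $f(x_0,x_1)$ when none of its further arguments is $0$, and as $0$ otherwise. Interpret the second dually. Give all other lower symbols the constant value $0$, and all other upper ones the value $1$. This is an NLO in which $f$ and $g$ are recovered by setting the further arguments to $1$ and $0$ respectively, and the same argument applies.
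\end{proof}

\section{Closure under canonical extensions}

In this section and the next, $\Om$ is empty. The canonical extension $\LL^\sigma=(\LL_+)^+$ of a lattice is a complete lattice having (a copy of) $\LL$ as a sublattice. Meets in $\LL^\sigma$ of elements of $\LL$ are called \emph{closed}, and joins of them are \emph{open}. We use two properties from \cite{GH01}. \emph{Density} says that each element is a join of closed elements and a meet of open ones. \emph{Compactness} says that if $\meet Z\leq\join W$ in $\LL^\sigma$ with $Z,W\sub\LL$, then the same inequality holds for some finite subsets of $Z$ and $W$. A finite lattice is its own canonical extension.

Harding \cite{Har98} showed that canonical extensions do not preserve modularity. We express an obstruction by an infinitary law. Given elements $z$ and $x_n,y_n$ $(n<\om)$ of a complete lattice, put $d_n=x_0\lor\dots\lor x_n$ and $e_n=y_0\land\dots\land y_n$, and then
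\begin{equation}\label{ab}
a=z\land\meet_n(d_n\lor e_n),\qquad b=\join_n\big(d_n\lor((d_n\lor a)\land e_{n+1})\big).
\end{equation}
The lattice \emph{satisfies $(*)$} if $a\leq b$ for all choices of these elements.

\begin{lemma}\label{star}
If\/ $\LL$ is complete and $\LL^\sigma$ is modular, then $\LL$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Compute $a$ and $b$ in $\LL$, and put $d=\join_nd_n$ and $e=\meet_ne_n$ in $\LL^\sigma$. Then $d\leq b$. By compactness, any open element above $d\lor e$ is above some $e_n$. It is also above $d_n$, hence is above $a$. So $a\leq d\lor e$ by density. Likewise, any closed element below $e\land(d\lor a)$ is below some $d_n\lor a$, and is below $e_{n+1}$, hence is below $b$. So $e\land(d\lor a)\leq b$. Now modularity gives
\[
a\leq(d\lor e)\land(d\lor a)=d\lor(e\land(d\lor a))\leq b.\qedhere
\]
\end{proof}

Write $\Sub V$ for the modular lattice of subspaces of a vector space $V$. For a prime $p$, let $\LL_p=\Sub V$ where $V$ has countably infinite dimension over the $p$-element field.

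\begin{lemma}\label{subspace}
$\LL_p$ does not satisfy $(*)$, but it belongs to the variety generated by the finite modular lattices.
\end{lemma}

\begin{proof}
Take a basis $w,v_0,v_1,\dots$ and put $z=\langle w\rangle$, $x_n=\langle w-v_n\rangle$ and $y_n=\langle v_j:j\geq n\rangle$. Then $a=\langle w\rangle$ in \eqref{ab}, and $d_n\lor a=\langle w,v_0,\dots,v_n\rangle$ has zero intersection with $e_{n+1}$. So $b$ is spanned by the vectors $w-v_n$. The coordinates of any vector in $b$ therefore sum to zero, and $w\notin b$.

For the second claim, let $V$ be any vector space, $t$ a term, and $\vec W$ a tuple of subspaces. By induction on $t$, the subspace $t(\vec W)$ is the directed union, over the finite-dimensional $V'\sub V$, of the values of $t$ in $\Sub V'$ at the arguments $W_i\cap V'$. Hence $\Sub V$ satisfies all equations common to these lattices $\Sub V'$. Over a finite field they are finite.
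\end{proof}

A \emph{maximal covering morphism} is a certain kind of bounded morphism $P\to\LL_+$. All we need to know is that the homomorphism $(\LL_+)^+\to P^+$ it induces is injective \cite[Theorem 31]{Gol19}.

\begin{theorem}\label{nodelete}
There is a class of polarities that reflects canonical extensions and is closed under direct sums, inner substructures, images of surjective morphisms and codomains of maximal covering morphisms, but is not definable.
\end{theorem}

\begin{proof}
Let $\cS$ consist of all $P$ such that $P^+$ is modular and satisfies $(*)$. These two laws pass to direct products, to sublattices closed under all joins and meets, and to images under homomorphisms preserving all joins and meets. So Lemmas \ref{dualhom} and \ref{sums} give the four closure properties. If $(P^+)_+\in\cS$, then $(P^+)^\sigma$ is modular, so $P^+$ is modular and satisfies $(*)$ by Lemma \ref{star}. Thus $\cS$ reflects canonical extensions.

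Suppose $\cS=\cS_\V$. As every complete lattice is isomorphic to some $P^+$, the complete members of $\V$ are just the complete modular lattices satisfying $(*)$. By Lemma \ref{star} they include all finite modular lattices. This contradicts Lemma \ref{subspace}.
\end{proof}

\begin{corollary}\label{continuum}
There are $2^{\aleph_0}$ definable classes of polarities that are not closed under canonical extensions.
\end{corollary}

\begin{proof}
For a non-empty set $\Pi$ of primes, let $\V_\Pi=\Var\{\LL_p:p\in\Pi\}$. Its members are modular, while $\LL_p^\sigma$ is not, by Lemmas \ref{star} and \ref{subspace}. So $\cS_{\V_\Pi}$ is not closed under canonical extensions.

By Hutchinson and Cz\'edli \cite{HC78}, for each prime $p$ there is an equation in $\land,\lor$ that holds in all submodule lattices over a unital ring iff $p\cdot1$ is invertible in that ring. It holds in $\LL_q$ for $q\ne p$. It fails in some subspace lattice over the $p$-element field, hence in a finite-dimensional one by the proof of Lemma \ref{subspace}, and hence in $\LL_p$. Thus $(\LL_p,\LL_p,\leq)\in\cS_{\V_\Pi}$ iff $p\in\Pi$, and the classes are distinct.
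\end{proof}

\section{Closure under ultrapowers}

We will show that if $\V$ is non-trivial and $\cS_\V$ is closed under ultrapowers, then the inequalities valid in $\V$ obey Whitman's condition \cite{Whi41}. The lattice $\D$ used for this is an instance of Day's doubling construction, and the idea of obtaining Whitman's condition from doubling is also Day's \cite{Day70}. The new point is to find a doubling that stays inside $\V$ and is complete, but whose ultrapower simulates the doubling of an arbitrary interval.

Fix a non-principal ultrafilter $U$ on $\om$, and let $N=\om^\om/U$. Call a subset of $N$ \emph{large} if it is an ultraproduct $\prod_kE_k/U$ with every $E_k\in U$.

\begin{lemma}\label{split}
There is a set $C\sub N$ such that both $C$ and $N\setminus C$ intersect every large set.
\end{lemma}

\begin{proof}
We use Bernstein's construction. There are at most $2^{\aleph_0}$ large sets. Each is an ultraproduct of countably infinite sets by a non-principal ultrafilter on $\om$, so has size $2^{\aleph_0}$ \cite[Section 4.3]{CK73}. List them in a sequence of length $2^{\aleph_0}$, and recursively choose from each two points not chosen before. Let $C$ consist of the first point of each pair.
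\end{proof}

\begin{lemma}\label{whitman}
Let $\V$ be a non-trivial variety of lattices with $\cS_\V$ closed under ultrapowers modulo $U$, and let $s_0,s_1,t_0,t_1$ be terms without constants. If\/ $\V$ satisfies $s_0\land s_1\leq t_0\lor t_1$, then for some $j<2$ it satisfies $s_j\leq t_0\lor t_1$ or it satisfies $s_0\land s_1\leq t_j$.
\end{lemma}

\begin{proof}
Suppose not. Take a product of four counterexamples and embed it in its ideal lattice. By Lemma \ref{equations} this gives a complete $\LL\in\V$, with a valuation under which $s_j$ and $t_j$ have values $a_j$ and $b_j$ such that
\begin{equation}\label{fail}
a_j\nleq b\quad\text{and}\quad a\nleq b_j\qquad(j<2),
\end{equation}
where $a=a_0\land a_1$ and $b=b_0\lor b_1$.

\emph{A polarity in $\cS_\V$.}
Let $\K=\{(c,0):c\in\LL\}\cup\{(1,c):c\in\LL\}$. This is closed under all joins and meets in $\LL\times\LL$. Put $u=(a,0)$ and $v=(1,b)$. Each element of $\K$ is above $u$ or below $v$. Hence the complete lattice $\M=\K^\om$ is the union of the filter and the ideal
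\[
G=\{m:\{n:u\leq m(n)\}\in U\},\qquad H=\{m:\{n:m(n)\leq v\}\in U\}.
\]
Let $\D=(H\times\{0\})\cup(G\times\{1\})$. This is a bounded sublattice of $\M\times\two$, and $\two\in\V$ as $\V$ is non-trivial, so $\D\in\V$.

$\D$ is complete. For given elements $(m_r,\ep_r)$ of $\D$, let $m=\join_rm_r$. If all $\ep_r$ are $0$ and $m\in H$, their join is $(m,0)$. Otherwise some $m_r$ is in $G$ or $m\notin H$. In either case $m\in G$ and no upper bound in $\D$ has second coordinate $0$, so the join is $(m,1)$.

Therefore $(\D,\D,\leq)\in\cS_\V$. Its ultrapower is $Q=(\D^*,\D^*,\leq)$, where $\D^*=\D^\om/U$, and by hypothesis $Q^+\in\V$. Each $A\in Q^+$ is an ideal of $\D^*$, and $\rho A$ is a filter.

\emph{The elements of $\D^*$.}
Regard $\K$ as a sublattice of $\K^*=\K^\om/U$. Let $z\in\D^*$ be the class of the sequence $(m_k,\ep_k)_{k<\om}$. Write $\ep(z)$ for the value of $\ep_k$ at $U$-almost all $k$. If $i\in N$ is the class of $(i_k)_{k<\om}$, write $z(i)\in\K^*$ for the class of $(m_k(i_k))_{k<\om}$. Then
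\begin{equation}\label{order}
z\leq z'\quad\text{iff}\quad\ep(z)\leq\ep(z')\text{ and }z(i)\leq z'(i)\text{ for all }i\in N.
\end{equation}
For the implication from right to left, note that if $m_k\nleq m'_k$ for almost all $k$, we can choose coordinates $i_k$ witnessing this. The definitions of $G$ and $H$ give the following facts.
\begin{enumerate}[\rm(i)]
\item If $\ep(z)=1$, then $u\leq z(i)$ for all $i$ in some large set. If $\ep(z)=0$, then $z(i)\leq v$ for all $i$ in some large set.
\item There is an element $\bar u$ with $\ep(\bar u)=1$ and constant value $u$, and an element $\bar v$ with $\ep(\bar v)=0$ and constant value $v$. Thus $\bar u\nleq\bar v$.
\item For $i\in N$ and $e\in\K$, there is an element $\delta_i(e)$ with $\ep=0$ that has value $e$ at $i$ and $0$ elsewhere. There is also an element $\delta^i(e)$ with $\ep=1$ that has value $e$ at $i$ and $1$ elsewhere.
\end{enumerate}
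For the first part of (i), take $E_k=\{n:u\leq m_k(n)\}$ when $\ep_k=1$, and $E_k=\om$ otherwise. The second part is similar. For (iii), since $U$ is non-principal, a member of $\M$ that is $0$ at all but one coordinate is in $H$, and one that is $1$ at all but one coordinate is in $G$. The maps $\delta_i,\delta^i\colon\K\to\D^*$ preserve binary joins and meets.

\emph{Lifting the valuation to $Q^+$.}
Take $C$ as in Lemma \ref{split}. For $c\in\LL$ and $i\in N$, define $\hat c(i)\in\K$ to be $(c,0)$ if $i\in C$, and $(1,c)$ if $i\notin C$. For each $i$, the map $c\mapsto\hat c(i)$ preserves binary joins and meets. Say that $A\in Q^+$ \emph{represents} $c$ if
\[
\delta_i(\hat c(i))\in A\quad\text{and}\quad\delta^i(\hat c(i))\in\rho A\qquad\text{for all }i\in N.
\]
By \eqref{order}, $\delta_i(\hat c(i))\leq\delta^{l}(\hat c(l))$ for all $i,l\in N$. So every $c$ is represented, namely by $\lam\{\delta^{l}(\hat c(l)):l\in N\}$.

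Let $A$ represent $c$ and $B$ represent $d$. As $A$ and $B$ are closed downwards, both contain $\delta_i(\hat c(i)\land\hat d(i))$. The filter $\rho(A\cap B)$ includes $\rho A\cup\rho B$, so contains $\delta^i(\hat c(i))\land\delta^i(\hat d(i))=\delta^i(\hat c(i)\land\hat d(i))$. Hence $A\cap B$ represents $c\land d$. Dually, $A\lor B$ is an ideal including $A\cup B$, and $\rho(A\lor B)=\rho A\cap\rho B$, so $A\lor B$ represents $c\lor d$.

Now assign to each variable a representative of its value in $\LL$. Then $s_j$ and $t_j$ take values $A_j$ and $B_j$ in $Q^+$ that represent $a_j$ and $b_j$.

\emph{The contradiction.}
Let $z\in\rho A_j$. For all $i$ we have $z\geq\delta_i(\hat a_j(i))$, so $z(i)\geq\hat a_j(i)\geq u$. If $\ep(z)=0$, then by (i) and the choice of $C$ there is some $i\notin C$ with $(1,a_j)\leq z(i)\leq(1,b)$, contrary to \eqref{fail}. So $\ep(z)=1$, and $\bar u\leq z$ by \eqref{order}. This shows that $\bar u\in\lam\rho A_j=A_j$.

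Next let $z\in B_j$. For all $i$ we have $z\leq\delta^i(\hat b_j(i))$, so $z(i)\leq\hat b_j(i)\leq v$. If $\ep(z)=1$, then there is some $i\in C$ with $(a,0)\leq z(i)\leq(b_j,0)$, contrary to \eqref{fail}. So $\ep(z)=0$, and $z\leq\bar v$. This shows that $\bar v\in\rho B_j$.

Since $Q^+\in\V$, we conclude that $\bar u\in A_0\cap A_1\sub B_0\lor B_1=\lam(\rho B_0\cap\rho B_1)$. Hence $\bar u\leq\bar v$, contradicting (ii).
\end{proof}

\begin{theorem}\label{ultra}
For a variety $\V$ of lattices, $\cS_\V$ is closed under ultrapowers iff\/ $\V$ is the trivial variety or the variety of all lattices.
\end{theorem}

\begin{proof}
In these two cases $\cS_\V$ is the class of polarities with $R=X\times Y$, or the class of all polarities. Both are elementary.

Conversely, let $\V$ be non-trivial, so that $\two\in\V$, and let $\cS_\V$ be closed under ultrapowers. We show that any inequality $s\leq t$ valid in $\V$ is valid in all lattices. First let $s$ and $t$ be without constants, and use induction on the sum of their lengths. If $s$ is a join or $t$ is a meet, then $s\leq t$ is equivalent to two shorter inequalities. If $s$ is a meet and $t$ is a join, then Lemma \ref{whitman} gives a shorter inequality that is valid in $\V$ and implies $s\leq t$. Otherwise $s$ or $t$ is a variable. If $s$ is the variable $x$, give $x$ the value $1$ in $\two$ and all other variables the value $0$. Then $t$ has value $1$. But by induction on terms, any term with value $1$ under this valuation is above $x$ in all lattices. The case that $t$ is a variable is dual.

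In general, each term is equivalent in all lattices to $0$, to $1$, or to a term without constants. The inequalities $0\leq t$ and $s\leq1$ hold in all lattices. The remaining ones are $1\leq0$, $1\leq t$ and $s\leq0$, with $s,t$ free of constants. These fail in $\two$ under a constant valuation, so are not valid in $\V$.
\end{proof}

Thus if a lattice equation holds in $\two$ but not in all lattices, no set of first-order sentences defines the polarities validating it. The same is then true for $\Om$-polarities of any signature, as we can expand a polarity by taking every $S_f$ and $T_g$ to be the total relation.

\begin{remark}[\bf MacNeille completions]
The hypothesis on ultrapowers was used only to get $Q^+\in\V$, and $Q^+$ is the MacNeille completion of $\D^*\in\V$. So the proof also yields Harding's result \cite{Har93} that no other variety of lattices is closed under MacNeille completions. That result does not by itself give Theorem \ref{ultra}, for which the lattice being completed has to be an ultrapower of a polarity already in $\cS_\V$. This is why $\D$ had to be complete.
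\qed
\end{remark}

\section{Further studies}

Two problems remain. The first concerns operations that reverse the order in some coordinates, as allowed in \cite{CPT18}. Such an operation takes ideals to filters, so it does not lift to $\Id\Fil\LL$ by our method, and the proof of Lemma \ref{equations} depends on all terms being isotone. We do not know whether arbitrary definable classes in those signatures have a comparable description by bounded morphisms.

The second is to find the extent of Theorem \ref{ultra} when the equations may involve operators. It fails for a binary lower symbol $f$. The equation $f(x,y)=x\land y$ forces distributivity, and it holds in $P^+$ just when $\{y:(x_0,x_1)S_fy\}=\rho(\lam\rho\{x_0\}\cap\lam\rho\{x_1\})$ for all $x_0,x_1$, a first-order condition. If all symbols are unary, can an elementary class $\cS_\V$ with a non-trivial member validate a lattice equation that fails in some lattice?

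\begin{thebibliography}{99}

\bibitem{BH74}
K.~A. Baker and A.~W. Hales.
From a lattice to its ideal lattice.
\emph{Algebra Universalis}, 4:250--258, 1974.

\bibitem{BDGM24}
N.~Bezhanishvili, A.~Dmitrieva, J.~de Groot, and T.~Moraschini.
Positive modal logic beyond distributivity.
\emph{Annals of Pure and Applied Logic}, 175, 2024. arXiv:2204.13401.

\bibitem{CK73}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}. North-Holland, 1973.

\bibitem{CPT18}
W.~Conradie, A.~Palmigiano, and A.~Tzimoulis.
Goldblatt-Thomason for LE-logics.
arXiv:1809.08225, 2018.

\bibitem{Day70}
A.~Day.
A simple solution to the word problem for lattices.
\emph{Canadian Mathematical Bulletin}, 13:253--254, 1970.

\bibitem{GSC26}
J.~de Groot, I.~Shillito, and R.~Clouston.
Duality for constructive modal logics: from Sahlqvist to Goldblatt-Thomason.
arXiv:2601.03762, 2026.

\bibitem{Ern93}
M.~Ern\'e.
Distributive laws for concept lattices.
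\emph{Algebra Universalis}, 30:538--580, 1993.

\bibitem{Geh06}
M.~Gehrke.
Generalized Kripke frames.
\emph{Studia Logica}, 84:241--275, 2006.

\bibitem{GH01}
M.~Gehrke and J.~Harding.
Bounded lattice expansions.
\emph{Journal of Algebra}, 238:345--371, 2001.

\bibitem{GP02}
M.~Gehrke and H.~A. Priestley.
Non-canonicity of MV-algebras.
\emph{Houston Journal of Mathematics}, 28:449--455, 2002.

\bibitem{GP08}
M.~Gehrke and H.~A. Priestley.
Canonical extensions and completions of posets and lattices.
\emph{Reports on Mathematical Logic}, 43:133--152, 2008.

\bibitem{Gol18}
R.~Goldblatt.
Canonical extensions and ultraproducts of polarities.
\emph{Algebra Universalis}, 79, 2018. arXiv:1709.09798.

\bibitem{Gol19}
R.~Goldblatt.
Morphisms and duality for polarities and lattices with operators.
arXiv:1902.09783, 2019.

\bibitem{GT75}
R.~Goldblatt and S.~K. Thomason.
Axiomatic classes in propositional modal logic.
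In \emph{Algebra and Logic}, Lecture Notes in Mathematics 450, pages 163--173. Springer, 1975.

\bibitem{Har93}
J.~Harding.
Any lattice can be regularly embedded into the MacNeille completion of a distributive lattice.
\emph{Houston Journal of Mathematics}, 19:39--44, 1993.

\bibitem{Har98}
J.~Harding.
Canonical completions of lattices and ortholattices.
\emph{Tatra Mountains Mathematical Publications}, 15:85--96, 1998.

\bibitem{HC78}
G.~Hutchinson and G.~Cz\'edli.
A test for identities satisfied in lattices of submodules.
\emph{Algebra Universalis}, 8:269--309, 1978.

\bibitem{Mas24}
G.~Massas.
Goldblatt-Thomason theorems for fundamental (modal) logic.
arXiv:2406.10182, 2024.

\bibitem{Sac61}
D.~Sachs.
Identities in finite partition lattices.
\emph{Proceedings of the American Mathematical Society}, 12:944--945, 1961.

\bibitem{Whi41}
P.~M. Whitman.
Free lattices.
\emph{Annals of Mathematics}, 42:325--330, 1941.

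\bibitem{Wil82}
R.~Wille.
Restructuring lattice theory: an approach based on hierarchies of concepts.
In I.~Rival, editor, \emph{Ordered Sets}, pages 445--470. Reidel, 1982.

\end{thebibliography}

\end{document}
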